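\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\pa}{\partial}
\newcommand{\CI}{C^\infty}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sH}{\mathsf{H}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Conormal diffraction by symbol smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of de Hoop, Uhlmann and Vasy that
a wave gains Sobolev regularity when it is reflected by a
$C^{1,\alpha}$ conormal singularity of the metric. The proof needs
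neither paired Lagrangian distributions nor the b-calculus, and it
applies to a larger range of exponents.
\end{abstract}

\maketitle

\section{Introduction}

A wave meeting an interface across which the metric is $C^{1,\alpha}$,
but not smooth, splits into a transmitted and a reflected part. De Hoop,
Uhlmann and Vasy \cite{HUV} proved that if the singularity of the
metric is conormal, then the reflected part is smoother than the
incident wave. They first develop a calculus of paired Lagrangian
distributions, which gives the result when the solution has some
background regularity in all directions. They then microlocalize this
assumption by means of a b-microlocal propagation theorem and the
solvability of the wave equation. In this paper we replace the first
step by a product estimate, which reduces the problem to an operator
with a smooth symbol, and the second by an induction on the Sobolev
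order.

Reduction to smooth symbols is the usual approach when the coefficients
have no geometric structure; see Bony \cite{Bony81}, Taylor
\cite[Section~3.11]{Taylor00} and H\"ormander
\cite[Chapter~11]{Hor97}. The closest result of this kind is due to
Rozendaal \cite{Rozendaal}, who obtains propagation of singularities for
$C^r$ coefficients, $r>1$, from H\"ormander's theory of operators of
type $(1,1)$, and notes that the gain over the background regularity is
larger than in \cite{HUV}. This does not contain the theorems of
\cite{HUV}: the background regularity is not microlocalized, and
\cite{HUV} admits solutions whose gradients are too rough to be
multiplied by a general $C^r$ function. For conormal potentials, Gannot
and Wunsch \cite{GW} prove sharp semiclassical results, using both
paired Lagrangians and the b-calculus.

We now fix the notation, which is that of \cite{HUV}. Let $Y$ be a
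submanifold of codimension $k$ in an $n$-dimensional manifold $X$. We
use coordinates $z=(x,y)\in\RR^k\times\RR^{n-k}$ with $Y=\{x=0\}$, and
dual coordinates $\zeta=(\xi,\eta)$. The Lorentzian metric $g$ belongs
to $I^{[-s_0]}(Y)$ with $s_0>k+1$. Thus it is smooth off $Y$, and up to
smooth terms its entries are locally
$$
\int e^{ix\cdot\xi}c(y,\xi)\,d\xi,\qquad c\in S^{-s_0}.
$$
Let $\Box$ be the wave operator, $G$ the dual metric function, and
$\Sigma\subset T^*X\setminus o$ the zero set of $G$. We call $Y$
time-like if $G$ is negative definite on $N^*Y$. Two points of $\Sigma$
over $Y$ are {\em related} if they have the same $(y,\eta)$.

A bicharacteristic is a $C^1$ integral curve in $\Sigma$ of the Hamilton
vector field $H_G$. This vector field is continuous, but its integral
curves need not be unique. We therefore say that {\em an $H^s$
singularity of $u$ arrives at $q$} if there is a bicharacteristic
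$$
\gamma:(-T,0]\to\WF^s(u),\qquad T>0,\quad\gamma(0)=q.
$$
In particular, none arrives if the backward bicharacteristics from $q$,
with $q$ itself omitted, are disjoint from $\WF^s(u)$.

\begin{thm}\label{thm:reflection}
Let $Y$ be time-like, $0<\ep_0<s_0-k-1$ and $\ep_0\leq s<s_0-k$. Let
$u\in L^2_{\mathrm{loc}}$ solve $\Box u=0$, and let $q_0\in\Sigma$ lie
over $Y$. Assume that no $H^{s-\ep_0}$ singularity of $u$ arrives at a
point related to $q_0$, and that no $H^s$ singularity arrives at $q_0$.
Then $q_0\notin\WF^s(u)$. Consequently a bicharacteristic leaving $Y$
transversally at $q_0$ is disjoint from $\WF^s(u)$ until it next meets
$Y$.
\end{thm}

The main theorem of \cite{HUV}, Theorem~1.1 there, is the case of
transversal incidence with $k=1$, $2\ep_0<s_0-2$ and
$s<s_0-\ep_0-3/2$; the time-like setting is specified in
\cite[Section~4]{HUV}. An extension to $k>1$ was anticipated in
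\cite[Remark~1.2]{HUV}. When the background regularity holds in all
directions, $Y$ need not be time-like:

\begin{thm}\label{thm:background}
Let $0<\ep_0<s_0-k-1$ and $-k/2<s<s_0-k/2$. If
$u\in H^{s-\ep_0}_{\mathrm{loc}}$ and
$\Box u\in H^{s-1}_{\mathrm{loc}}$, then $\WF^s(u)$ is contained in
$\Sigma$ and is a union of maximally extended bicharacteristics.
\end{thm}

This contains \cite[Theorem~1.4]{HUV}, which requires
$2\ep_0<s_0-k-1$ and $s<s_0-\ep_0-1-k/2$.

Theorem~\ref{thm:reflection}, like the argument in \cite{HUV}, concerns
one encounter with $Y$. In the range of exponents of \cite{HUV}, one
more estimate lets us follow the outgoing ray through later encounters,
and shows that the hypothesis on related points can be dropped.

\begin{thm}\label{thm:repeated}
Let $Y$ be a time-like hypersurface and $0<s<s_0-3/2$. If
$u\in L^2_{\mathrm{loc}}$ and $\Box u=0$, then $\WF^s(u)$ is a union of
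maximally extended bicharacteristics.
\end{thm}

Thus the conclusion of \cite[Theorem~1.1]{HUV} holds along the whole
forward bicharacteristic, as far as the bicharacteristics through its
points are unique. Indeed, a point of $\WF^s(u)$ on it would force
$\WF^s(u)$ to contain a backward segment from $q_0$.

The proofs start from a splitting of the operator as $P^\sharp+R$, where
$P^\sharp$ has a symbol of type $(1,\delta)$, $\delta<1$. Singularities
propagate for $P^\sharp$ without any background assumption, so all
reflection is due to $R$. Smoothness of the metric in $y$ has two
consequences. First, $R$ can be estimated by Sobolev embedding in the
$k$ normal variables alone, and this gives the range of exponents.
Second, $R$ preserves tangential momentum, so only related points
interact. Apart from elementary Fourier analysis and propagation of
singularities for smooth metrics, we quote only the basic calculus of
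type $(1,\delta)$, Moser's composition theorem, and the rule for the
wave front set of a product.

Section~\ref{sec:bichar} gives a criterion for a closed set to be a
union of bicharacteristics. In Section~\ref{sec:smoothing} we split the
operator and estimate $R$, and in Section~\ref{sec:estimate} we verify
the criterion for $P^\sharp$. Theorems~\ref{thm:reflection} and
\ref{thm:background} follow in Section~\ref{sec:propagation}.
Section~\ref{sec:repeated} is needed only for
Theorem~\ref{thm:repeated}.

\section{Bicharacteristics}\label{sec:bichar}

We use Nagumo's invariance theorem \cite{Nagumo}, with the hypothesis
expressed through exterior normals as in Bony \cite{Bony69} and
\cite[Section~8.5]{Hor}. The proof is the `proximal aiming' argument of
\cite[Chapter~4]{CLSW}.

\begin{lemma}\label{lemma:curves}
Let $V$ be a continuous vector field on a manifold, and $F$ a closed
subset. Suppose that $V\phi(q)=0$ whenever $\phi$ is real and smooth
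near $q\in F$ and $\phi|_F$ has a local maximum at $q$. Then for each
$q_0\in F$ there is an integral curve $\gamma:(-T,T)\to F$ of $V$ with
$\gamma(0)=q_0$.
\end{lemma}

\begin{proof}
Work in a chart containing the closed ball of radius $2\rho$ about
$q_0$. Choose $M>0$ with $|V|\leq M$ on this ball, and let $T=\rho/M$.
For $|q-q_0|\leq\rho$ let $\pi(q)$ be a point of $F$ nearest to $q$; it
lies in the ball. The hypothesis, applied to $\phi=-|\cdot-q|^2$, says
that $V(\pi(q))$ is orthogonal to $q-\pi(q)$.

Given an integer $J\geq1$, let $h=\pm T/J$ and define
$q_{j+1}=q_j+hV(\pi(q_j))$ for $0\leq j<J$. Then $|q_j-q_0|\leq\rho$,
and by orthogonality
$$
\dist(q_{j+1},F)^2\leq|q_{j+1}-\pi(q_j)|^2\leq\dist(q_j,F)^2+h^2M^2.
$$
Hence $\dist(q_j,F)^2\leq\rho^2/J$. Using both signs of $h$, let
$\gamma_J$ be the polygon on $[-T,T]$ with $\gamma_J(jh)=q_j$. These
polygons are $M$-Lipschitz, so a subsequence converges uniformly to a
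curve $\gamma$ in $F$. The slope of $\gamma_J$ at time $t$ is the value
of $V$ at a point within $2\rho/\sqrt J$ of $\gamma_J(t)$. The slopes
therefore converge uniformly to $V(\gamma(t))$, and $\gamma$ is an
integral curve.
\end{proof}

\begin{rem}\label{rem:maximal}
If every point of a closed set $F\subset\Sigma$ is interior to a
bicharacteristic segment in $F$, then $F$ is a union of maximally
extended bicharacteristics. Indeed, by Zorn's lemma each segment has an
extension which is maximal among the curves in $F$ defined on open
intervals. If this could be continued in $\Sigma$, it would have an
endpoint in $F$, and could be continued in $F$.
\end{rem}

Our proofs do not use uniqueness of bicharacteristics. We recall that it
holds off $Y$, and, when $k=1$, at transversal crossings of $Y$: with
$x$ as the parameter, Hamilton's equations are continuous in $x$ and
Lipschitz in $(y,\xi,\eta)$.

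\section{Smoothing the coefficients}\label{sec:smoothing}

As in \cite{HUV}, we write the equation $\Box u=f$ in coordinates as
\begin{equation}\label{eq:P}
Pu=|\det g|^{1/2}f,\qquad P=\sum D_l\,a^{ll'}D_{l'},\qquad
a^{ll'}=|\det g|^{1/2}G^{ll'}.
\end{equation}
The symbol $p=\sum a^{ll'}\zeta_l\zeta_{l'}$ is a positive $C^1$
multiple of $G$, so it has the same oriented bicharacteristics up to
parametrization. {\em We work near a fixed point $z_0$, and multiply the
coefficients and $u$ by cutoffs equal to $1$ near $z_0$}, the second
supported where the first equals $1$. Everything is then defined on
$\RR^n$, and the equation still holds near $z_0$. We write $\|\cdot\|_s$
for the norm of $H^s=H^s(\RR^n)$.

Let $a$ be one of the localized functions $a^{ll'}$, $|\det g|^{1/2}$.
Then
\begin{equation}\label{eq:class}
\pa_y^\nu a\in H^\mu\quad\text{for all multi-indices $\nu$ and all }
\mu<s_0-k/2.
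\end{equation}
To see this, note that the localized entries of $g$ have Fourier
transforms which are $O(\langle\xi\rangle^{-s_0}\langle\eta\rangle^{-N})$
for every $N$. So all their $y$-derivatives lie in $H^\mu\cap C^0$. By
Moser's theorem, for $\mu>0$ the real functions in
$H^\mu_{\mathrm{loc}}\cap C^0$ form an algebra which is closed under
composition with smooth functions of several variables
\cite[Section~3.1]{Taylor91}. The chain rule in $y$ gives
\eqref{eq:class}.

Fix a number $m$, which in the applications will be close to $s_0-k/2$,
and then $\mu$ and $\delta\in(0,1)$, such that
$$
1+k/2<m<\mu<s_0-k/2,\qquad \delta=m/\mu.
$$
Let $\chi\in\CI_c(\{|\zeta|<2\})$ be real, even, and equal to $1$ for
$|\zeta|\leq1$. Put $S_j=\chi(2^{-j}D)$ for real $j$, and decompose
$$
a=\sum_{j=0}^\infty a_j,\qquad a_0=S_0a,\qquad
a_j=(S_{\delta j}-S_{\delta(j-1)})a\quad(j\geq1).
$$
The frequencies of $a_j$ satisfy $\langle\zeta\rangle\sim2^{\delta j}$.
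By \eqref{eq:class}, $\pa_z^\nu a_j$ and each of its $y$-derivatives are
thus $O(2^{\delta j(|\nu|-\mu)})$ in $L^2$. Sobolev embedding in $y$,
followed by Bernstein's inequality in $x$, gives
\begin{equation}\label{eq:pieces}
\|a_j\|_{L^2_xL^\infty_y}\lesssim2^{-jm},\qquad
\|\pa_z^\nu a_j\|_{L^\infty}\lesssim2^{\delta j(|\nu|-\mu+k/2)}.
\end{equation}
In mixed norms, the norm in $y$ is taken first. We now use symbol
smoothing, cf.\ \cite[Section~1.3]{Taylor91}, in the form
$av=a^\sharp(z,D)v+a^\flat v$, where
$$
a^\sharp(z,\zeta)=\sum_j a_j(z)\big(1-\chi(2^{-j}\zeta)\big),\qquad
a^\flat v=\sum_j a_j\,S_jv.
$$
Recall that $b\in S^d_{1,\delta}$ means
$|\pa_z^\nu\pa_\zeta^{\nu'}b|\lesssim
\langle\zeta\rangle^{d+\delta|\nu|-|\nu'|}$ for all $\nu,\nu'$.

\begin{lemma}\label{lemma:sharp}
The symbol $a^\sharp$ is real, and
$a^\sharp,\pa_za^\sharp\in S^0_{1,\delta}$. As $|\zeta|\to\infty$,
$$
a^\sharp\to a,\qquad\pa_za^\sharp\to\pa_za,\qquad
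|\zeta|\,\pa_\zeta a^\sharp\to0,
$$
uniformly in $z$.
\end{lemma}

\begin{proof}
The $a_j$ are real. The factors $1-\chi(2^{-j}\zeta)$ are bounded in
$S^0_{1,0}$ and vanish unless $2^j\leq|\zeta|$. By \eqref{eq:pieces},
the $j$th term of $a^\sharp$ and its $z$-gradient are therefore
$O(2^{-\delta j(\mu-1-k/2)})$ in every seminorm of $S^0_{1,\delta}$.
These bounds are summable. The limits can thus be checked term by term,
and the $j$th term equals $a_j$ for large $|\zeta|$.
\end{proof}

The next lemma is the product estimate mentioned in the introduction.

\begin{lemma}\label{lemma:flat}
If $\alpha+\beta\geq0$ and $\max(\alpha,\beta,\alpha+\beta+k/2)<m$, then
$a^\flat:H^{-\beta}\to H^\alpha$ is bounded.
\end{lemma}

\begin{proof}
Choose $\kappa>k/2$ with $\alpha+\beta+\kappa<m$, so that
$H^\kappa\subset L^\infty_xL^2_y$. The frequencies of $a_jS_jv$ satisfy
$|\zeta|\leq2^{j+2}$. If $\alpha\geq0$, then for Schwartz functions
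$v,w$,
\begin{align*}
|\langle a_jS_jv,w\rangle|=|\langle a_jS_jv,S_{j+2}w\rangle|
&\leq\|a_j\|_{L^2_xL^\infty_y}\|S_jv\|_{L^\infty_xL^2_y}\|S_{j+2}w\|_0\\
&\lesssim2^{-jm}\,2^{j\max(\kappa+\beta,0)}\,2^{j\alpha}\,
\|v\|_{-\beta}\|w\|_{-\alpha}.
\end{align*}
This is summable in $j$, since $\max(\alpha+\beta+\kappa,\alpha)<m$. If
$\alpha<0$, then $\beta>0$. We then put $S_jv$ in $L^2$ and $S_{j+2}w$
in $L^\infty_xL^2_y$, which interchanges $\alpha$ and $\beta$ in the
powers of $2$.
\end{proof}

Taking $\beta=-\alpha$, we see that multiplication by $a$ is bounded on
$H^\alpha$ for $|\alpha|<m$. This defines all the products in
\eqref{eq:P} that we shall meet. Now write
$$
P=P^\sharp+R,\qquad
P^\sharp=\sum D_l\,(a^{ll'})^\sharp(z,D)\,D_{l'},\qquad
R=\sum D_l\,(a^{ll'})^\flat D_{l'}.
$$
By Lemma~\ref{lemma:flat} with $\alpha=t$ and $\beta=1-\sigma$, {\em the
operator $R:H^\sigma\to H^{t-1}$ is bounded provided that}
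\begin{equation}\label{eq:range}
1-m<\sigma\leq t+1,\qquad t<m,\qquad t-\sigma<m-1-k/2.
\end{equation}

\section{Elliptic and propagation estimates}\label{sec:estimate}

Let $\Psi^d_\delta$ denote the operators with symbols in
$S^d_{1,\delta}$. Since $\delta<1$, the standard calculus applies; see
\cite[Section~18.1]{Hor} or \cite[Chapter~0]{Taylor91}. These operators
map $H^s$ to $H^{s-d}$, also microlocally, and have microlocal
parametrices where they are elliptic. The symbols of products and
adjoints have the expansions
$\sum\pa_\zeta^\nu b_1\,D_z^\nu b_2/\nu!$ and
$\sum\pa_\zeta^\nu D_z^\nu\bar b/\nu!$. All estimates are uniform for
bounded families of symbols.

Modulo $S^1_{1,\delta}$, the symbol of $P^\sharp$ is the real function
$p^\sharp=\sum(a^{ll'})^\sharp\zeta_l\zeta_{l'}$. By
Lemma~\ref{lemma:sharp} it is elliptic where $p\neq0$, so
\begin{equation}\label{eq:elliptic}
\WF^s(u)\subset\Sigma\cup\WF^{s-2}(P^\sharp u).
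\end{equation}
Both $p^\sharp$ and $\pa_zp^\sharp$ belong to $S^2_{1,\delta}$. Hence
for $b\in S^d_{1,0}$ we have $H_{p^\sharp}b\in S^{d+1}_{1,\delta}$, and
the expansions give
\begin{equation}\label{eq:calculus}
P^\sharp-(P^\sharp)^*\in\Psi^1_\delta,\qquad
i[P^\sharp,b(z,D)]-(H_{p^\sharp}b)(z,D)\in\Psi^{d+\delta}_\delta.
\end{equation}

We identify conic sets, and functions homogeneous of degree $0$, with
sets and functions on $S^*\RR^n$. Then $\sH_p=|\zeta|^{-1}H_p$ induces a
continuous vector field on $S^*\RR^n$. The following is H\"ormander's
positive commutator argument \cite{Hor71}, with a flat exponential
cutoff as in \cite{MS} and \cite[Section~2]{HUV}. In view of
Lemma~\ref{lemma:curves}, the commutant does not have to follow a
bicharacteristic.

\begin{prop}\label{prop:tangent}
Let $u$ be a compactly supported distribution, $s\in\RR$, and
$q\in\WF^s(u)\setminus\WF^{s-1}(P^\sharp u)$. If $\phi$ is real and
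smooth near $q$ in $S^*\RR^n$, and its restriction to $\WF^s(u)$ has a
local maximum at $q$, then $\sH_p\phi(q)=0$.
\end{prop}

\begin{proof}
Suppose not. Changing the sign of $P$ if necessary, we have
$\sH_p\phi(q)>0$. Subtracting from $\phi$ the squared coordinate distance
to $q$ makes the maximum strict. Take a compact neighborhood $U$ of $q$,
disjoint from $\WF^{s-1}(P^\sharp u)$, such that $\sH_p\phi>0$ on $U$
and $\phi<\phi(q)$ at all other points of $U\cap\WF^s(u)$. Let $\psi$ be
real and smooth, supported in the interior of $U$, and equal to $1$ on
an open neighborhood $U_0$ of $q$. By compactness, after adding a
constant to $\phi$ we have $\phi(q)>0$ and
\begin{equation}\label{eq:cap}
O\cap\WF^s(u)\subset U_0,\qquad\text{where }O=U\cap\{\phi>0\}.
\end{equation}
Let $\theta=(1-\delta)/2$. We claim that for $\sigma\leq s$,
\begin{equation}\label{eq:step}
O\cap\WF^{\sigma-\theta}(u)=\emptyset\ \Longrightarrow\
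O\cap\WF^\sigma(u)=\emptyset.
\end{equation}
As $u$ lies in some Sobolev space, finitely many applications of
\eqref{eq:step} give the contradiction $q\notin\WF^s(u)$.

To prove the claim, fix $c>0$, and put $f=\phi-c$ and
$Z=\supp\psi\cap\{f\geq0\}$, a compact subset of $O$. A microlocal cutoff
equal to the identity near $Z$ changes neither $u$ nor $P^\sharp u$
microlocally near $Z$. So in this step we may assume
$u\in H^{\sigma-\theta}$. For $0\leq r\leq1$ and a constant $\tau>0$,
set
$$
w_r=\frac{(1-\chi(\zeta))\,|\zeta|^{\sigma-1/2}}{1+r|\zeta|},\qquad
b_r=w_r\,e^{-\tau/f}\psi,\qquad
e_r=w_r\,e^{-\tau/f}H_{p^\sharp}\psi,
$$
where $e^{-\tau/f}$ is extended by zero to $f\leq0$.

By \eqref{eq:calculus} there is an $M$ such that
$|\im\langle P^\sharp v,v\rangle|\leq(M-1)\|v\|_{1/2}^2$ for $v\in H^1$.
Over $U$ and for large $|\zeta|$, Lemma~\ref{lemma:sharp} bounds
$|\zeta|^{-1}H_{p^\sharp}f$ below by a positive constant, while
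$w_r^{-1}H_{p^\sharp}w_r$ is bounded in $S^1_{1,\delta}$. We can thus
fix $\tau$ so large that in this region, for all $r$,
$$
h_r:=\tau H_{p^\sharp}f
+f^2\big(w_r^{-1}H_{p^\sharp}w_r-M\langle\zeta\rangle\big)\geq|\zeta|.
$$
The symbols $\ell_r=f^{-1}b_r\sqrt{h_r}$, cut off to large $|\zeta|$,
are bounded in $S^\sigma_{1,\delta}$, and for large $|\zeta|$,
$$
b_rH_{p^\sharp}b_r=M\langle\zeta\rangle b_r^2+\ell_r^2+b_re_r.
$$
Let $B_r,L_r,E_r$ be the operators with symbols $b_r,\ell_r,e_r$. By
\eqref{eq:calculus},
$$
iB_r^*[P^\sharp,B_r]=MB_r^*\langle D\rangle B_r+L_r^*L_r+B_r^*E_r+F_r,
$$
with $F_r$ bounded in $\Psi_\delta^{2\sigma-2\theta}$.

For $r>0$ the orders of $B_r,L_r,E_r$ drop by one. In particular
$v_r=B_ru\in H^1$, and we may apply this identity to $u$ and pair with
$u$. The left side becomes
$i\langle P^\sharp v_r,v_r\rangle-i\langle B_rP^\sharp u,v_r\rangle$.
Taking real parts, discarding $\|L_ru\|_0^2$ and using the choice of
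$M$, we obtain
$$
\|v_r\|_{1/2}^2\leq
\big(\|B_rP^\sharp u\|_{-1/2}+\|E_ru\|_{-1/2}\big)\|v_r\|_{1/2}
+C\|u\|_{\sigma-\theta}^2.
$$
Both norms in parentheses are bounded as $r\to0$. Indeed, $b_r$ is
bounded in $S^{\sigma-1/2}_{1,0}$ and supported over $Z$, where
$P^\sharp u$ is in $H^{\sigma-1}$. Likewise $e_r$ is bounded in
$S^{\sigma+1/2}_{1,\delta}$ and supported over $Z\setminus U_0$, where
$u$ is in $H^\sigma$ by \eqref{eq:cap}. So $v_r$ is bounded in $H^{1/2}$,
and its distributional limit $B_0u$ lies in $H^{1/2}$. Since $B_0$ is
elliptic on $U_0\cap\{\phi>c\}$, this set is disjoint from
$\WF^\sigma(u)$. As $c>0$ was arbitrary, \eqref{eq:cap} now gives
\eqref{eq:step}.
\end{proof}

We deduce propagation for $P^\sharp$; for related statements see
\cite[Proposition~3.11.1]{Taylor00} and \cite[Theorem~11.3.4]{Hor97}.

\begin{cor}\label{cor:sharp}
Every $q\in\WF^s(u)\setminus\WF^{s-1}(P^\sharp u)$ is interior to a
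bicharacteristic segment contained in $\WF^s(u)$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lemma:curves} to $\sH_p$ and $\WF^s(u)$ on
$S^*\RR^n\setminus\WF^{s-1}(P^\sharp u)$. The resulting curve lies in
$\Sigma$ by \eqref{eq:elliptic}. We lift it to $T^*\RR^n\setminus o$ by
integrating along it the function $\sH_p\log|\zeta|$, which is
continuous and homogeneous of degree $0$. After a change of parameter
the lift is a bicharacteristic.
\end{proof}

\section{Propagation of singularities and the law of reflection}
\label{sec:propagation}

\begin{proof}[Proof of Theorem~\ref{thm:background}]
The hypotheses imply $s-\ep_0>1-(s_0-k/2)$. Thus for $m$ close to
$s_0-k/2$, condition \eqref{eq:range} holds with $\sigma=s-\ep_0$ and
$t=s$, and also $|s-1|<m$. After localization near any $z_0$, both
$Pu=|\det g|^{1/2}\Box u$ and $Ru$ are therefore in $H^{s-1}$ near
$z_0$, and so is $P^\sharp u$. Now use Corollary~\ref{cor:sharp} and
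Remark~\ref{rem:maximal}.
\end{proof}

Suppose next that $Y$ is time-like, $z_0\in Y$, and
$q_0=(z_0;\xi_0,\eta_0)\in\Sigma$. Let $Q$ be the set of points related
to $q_0$, including $q_0$, and let
$$
\Gamma=\{(z_0;\xi,\lambda\eta_0):\ \xi\in\RR^k,\ \lambda\geq0\}
\setminus o.
$$
Since $N^*Y$ does not meet $\Sigma$, we have $\eta_0\neq0$, and
$\Gamma\cap\Sigma$ consists of the positive multiples of points of $Q$.
The regularity of $Ru$ on $Q$ depends only on that of $u$ on $\Gamma$:

\begin{lemma}\label{lemma:related}
Suppose that \eqref{eq:range} holds, $u\in L^2(\RR^n)$, and
$\Gamma\cap\WF^\sigma(u)=\emptyset$. Then
$Q\cap\WF^{t-1}(Ru)=\emptyset$.
\end{lemma}

\begin{proof}
As $\Gamma$ is compact modulo dilations, a microlocal cutoff gives
$u=u_1+u_2$ with $u_1\in H^\sigma$, $u_2\in L^2$ and
$\Gamma\cap\WF(u_2)=\emptyset$. Then $Ru_1\in H^{t-1}$, and we show that
$Ru_2=Pu_2-P^\sharp u_2$ has no wave front set on $Q$. For
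$P^\sharp u_2$ this is microlocality.

For $Pu_2$ we use \cite[Theorem~8.2.10]{Hor}: where $\WF(a)$ and
$\WF(v)$ contain no opposite covectors, $\WF(av)$ lies in the fiberwise
sum of $\WF(a)\cup o$ and $\WF(v)\cup o$. (The product in that theorem
agrees with ours, both being the limit of $aS_jv$.) Take $a=a^{ll'}$ and
$v=D_{l'}u_2$. By \eqref{eq:class}, $\WF(a)\subset\{\eta=0\}$. Over
$z_0$ the set $\WF(v)$ has no covector with $\eta=0$, so the theorem
applies near $z_0$. It also has none with $\eta=\eta_0$, and hence
neither does $\WF(av)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reflection}]
Choose $m$ with $\ep_0<m-1-k/2$ and $s<m-k/2$. Near $z_0$ we have
$P^\sharp u=-Ru$. Since $u\in L^2$, condition \eqref{eq:range} with
$\sigma=0$ and $t=s-1$ gives $Ru\in H^{s-2}$. So by \eqref{eq:elliptic},
\begin{equation}\label{eq:char}
\WF^s(u)\subset\Sigma\quad\text{near }z_0.
\end{equation}

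Suppose that $0\leq\sigma\leq t\leq\min(\sigma+\ep_0,s)$ and
$Q\cap\WF^\sigma(u)=\emptyset$. By \eqref{eq:char}, all of $\Gamma$ is
then disjoint from $\WF^\sigma(u)$, so Lemma~\ref{lemma:related} gives
$Q\cap\WF^{t-1}(P^\sharp u)=\emptyset$. By Corollary~\ref{cor:sharp},
\begin{equation}\label{eq:arrival}
\text{an $H^t$ singularity arrives at every point of }Q\cap\WF^t(u).
\end{equation}
If $t\leq s-\ep_0$, the hypothesis on related points forces
$Q\cap\WF^t(u)=\emptyset$. Starting from $\sigma=0$, we thus reach
$Q\cap\WF^{s-\ep_0}(u)=\emptyset$ in finitely many steps. Now
\eqref{eq:arrival} holds with $t=s$, and the hypothesis at $q_0$ gives
$q_0\notin\WF^s(u)$.

Since $\WF^s(u)$ is closed, it misses an initial segment of every
bicharacteristic from $q_0$. Off $Y$ the metric is smooth, and this
regularity propagates by H\"ormander's theorem \cite{Hor71}.
\end{proof}

\section{Repeated encounters with the interface}\label{sec:repeated}

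Let $k=1$, so that $x=z_1$. The embedding into $L^\infty_xL^2_y$ in
Lemma~\ref{lemma:flat} costs half a derivative. For a wave crossing $Y$
transversally, an energy estimate recovers this loss. The same mixed
norm is used for this purpose in \cite{GW}.

\begin{lemma}\label{lemma:flux}
Let $|\omega|=1$ and $\pa_\xi p(z_0,\omega)\neq0$, and let $\ep>0$ be
sufficiently small. If $u\in L^2$ is supported in $|z-z_0|<\ep$,
$Pu\in H^{-1}$, and $b\in\CI_c(\{|\zeta-\omega|<\ep\})$, then
$b(D/\lambda)u$ is bounded in $L^\infty_xL^2_y$ for $\lambda\geq1$.
\end{lemma}

\begin{proof}
Below, $C$ is independent of $\ep$ and $\lambda$, while $C'$ is
independent of $\lambda$. Replace each coefficient $a$ by
$a(z_0)+\chi((z-z_0)/\ep)(a-a(z_0))$. This does not change $Pu$, and the
new coefficients are $C^1$, Lipschitz, and everywhere within $C\ep$ of
their values at $z_0$.

The Schwartz function $v=b(D/\lambda)u$ is bounded in $L^2$, and
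$$
Pv=b(D/\lambda)Pu+\sum D_l\,[a^{ll'},b(D/\lambda)]\,D_{l'}u.
$$
The commutators have kernels $(a(z)-a(z'))\lambda^nK(\lambda(z-z'))$
with $K$ Schwartz. After one derivative in $z$ and one in $z'$, these
are $O(\lambda^{n+1}\langle\lambda(z-z')\rangle^{-n-1})$, since no second
derivative of $a$ occurs. Schur's test gives $\|Pv\|_0\leq C'\lambda$.
The vector field $J^l=\re(\bar v\sum_{l'}a^{ll'}D_{l'}v)$ has divergence
$\re(i\bar vPv)$. Integrating over a half-space, we get
$$
\Big|\int J^1(x,y)\,dy\Big|\leq\|v\|_0\|Pv\|_0\leq C'\lambda
\quad\text{for every }x.
$$

Let $N=\|v\|_{L^\infty_xL^2_y}$. The frequencies of $v$ lie within
$\ep\lambda$ of $\lambda\omega$, so Bernstein's inequality bounds
$(D_l-\lambda\omega_l)v$ by $C\ep\lambda N$ in $L^\infty_xL^2_y$. In this
norm, $\sum_la^{1l}D_lv$ therefore differs from
$\frac12\lambda\,\pa_\xi p(z_0,\omega)v$ by at most $C\ep\lambda N$.
Inserting this in $J^1$ and taking the supremum over $x$ yields
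$$
\tfrac12|\pa_\xi p(z_0,\omega)|\,N^2\leq C'+C\ep N^2,
$$
which bounds $N$ when $\ep$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:repeated}]
Choose $m>\max(s+1,3/2)$. The proof of \eqref{eq:char} shows that both
$\WF^s(u)$ and $\WF^1(u)$ lie in $\Sigma$. By Remark~\ref{rem:maximal},
it suffices to show that each $q_0\in\WF^s(u)$ is interior to a
bicharacteristic segment in $\WF^s(u)$. Off $Y$ this is H\"ormander's
theorem, so let $q_0$ lie over $z_0\in Y$, and define $Q$ and $\Gamma$
as before.

If the quadratic $\xi\mapsto p(z_0;\xi,\eta_0)$ has a double root, then
$Q=\{q_0\}$. Since $\WF^{s-\ep_0}(u)\subset\WF^s(u)$,
Theorem~\ref{thm:reflection} with small $\ep_0$ shows that an $H^s$
singularity arrives at $q_0$. Replacing $P$ by $-P$ gives a forward
segment as well.

Otherwise $Q$ consists of two points, with unit directions $\omega_\pm$,
and $\pa_\xi p(z_0,\omega_\pm)\neq0$. Take $\ep$ small, and localize $u$
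by a cutoff $\psi$ supported in $|z-z_0|<\ep$. As
$P(\psi u)=[P,\psi]u\in H^{-1}$, Lemma~\ref{lemma:flux} applies to the
localized solution, which we again call $u$. Choose
$b_\pm\in\CI_c(\{|\zeta-\omega_\pm|<\ep\})$, each the product of a radial
and an angular cutoff, so that the symbol
$$
\rho(\zeta)=\int_1^\infty(b_++b_-)(\zeta/\lambda)\,
\frac{d\lambda}{\lambda}\in S^0_{1,0}
$$
equals $1$ for large $\zeta$ in conic neighborhoods of $\omega_\pm$. Put
$w=\rho(D)u$. Then $\Gamma\cap\WF^1(u-w)=\emptyset$, and
Lemma~\ref{lemma:related} with $\sigma=1$ and $t=s$ gives
$q_0\notin\WF^{s-1}(R(u-w))$.

Only $\lambda\leq2^{j+2}$ contributes to $S_jD_lw$. Applying
Lemma~\ref{lemma:flux} to $\zeta_lb_\pm$ and integrating in $\lambda$, we
find $\|S_jD_lw\|_{L^\infty_xL^2_y}\lesssim2^j$. By \eqref{eq:pieces},
$$
\|a_jS_jD_lw\|_s\lesssim
2^{js}\|a_j\|_{L^2_xL^\infty_y}\|S_jD_lw\|_{L^\infty_xL^2_y}
\lesssim2^{j(s+1-m)}.
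$$
This is summable, so $Rw\in H^{s-1}$. Thus $P^\sharp u=-Ru$ is in
$H^{s-1}$ microlocally at $q_0$, and Corollary~\ref{cor:sharp} completes
the proof.
\end{proof}

\end{document}
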